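\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\newcommand{\A}{\mathbb A}
\newcommand{\Af}{\mathbb A_F^{\infty}}
\newcommand{\oo}{\mathfrak o}
\newcommand{\Xt}{\widetilde X}

\begin{document}

\title[Strong approximation for quadric fibrations]
{A short proof of strong approximation for quadric fibrations with compact fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Watson \cite{Wat} studied the integral solutions of equations which, after completing the square, take the form
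\begin{equation}\label{model} q(x_1,\dots,x_n)=p(t). \end{equation}
Here $q$ is a non-degenerate quadratic form and $p$ is a non-zero polynomial. We work over a number field $F$ and assume $n\geq 3$. Colliot-Th\'el\`ene and Xu \cite{CTX1} proved that a resolution $\Xt$ of the variety (\ref{model}) satisfies strong approximation with Brauer-Manin obstruction off the archimedean primes, provided that $q$ is isotropic at one of them. Colliot-Th\'el\`ene and Harari \cite{CTH} treated more general families under a similar hypothesis. Xu \cite[Theorem 3.5]{Xu} then showed that it suffices for the set of archimedean points of $\Xt$ to be non-compact, even if every fiber is compact.

The proof in \cite{Xu}, the only one we know, develops the theory of genera and spinor genera of lattice translations. Its central step divides the number to be represented by a large square and shows that the quotient is still represented by the same spinor genus. This uses local representation theory and the relative spinor norms computed in \cite{HSX}. The proof also imports the isotropic case and the computation of $\Br(\Xt)$ from \cite{CTX1}, and the comparison of spinor genera with the Brauer-Manin obstruction from \cite{CTX}.

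In this paper we prove Xu's theorem from textbook results, treating definite and indefinite forms together. Instead of dividing the number, we move the vector. If $q(y)$ is small at a good prime $w$, the local spin orbit of $y$ passes close to the origin, and a vector close to the origin absorbs the bounded denominators created by strong approximation off $w$. Thus only orbits over fields occur, and none of the ingredients listed above is needed. The Brauer group enters through a single explicit quaternion algebra.

Several ideas come from earlier work. Choosing $t$ close to a root of $p$ at an auxiliary prime is Xu's strategy. Proposition \ref{key} is a form of the ``arithmetically indefinite'' argument of Eichler and Kneser (compare \cite[Lemma 1.2]{HKK}, \cite{SP} and \cite[Proposition 2.11]{Xu}). Lemmas \ref{local} and \ref{global} are classical in substance (see \cite{Kn}). The exceptional case of \S\ref{main}, its quaternion algebra and the relation of that algebra to the spinor norm appear in \cite[\S 5]{CTX1} and \cite[\S 5]{CTX}. We prove what we use of all these.

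The statement in \cite{Xu} needs one proviso. It formally allows $p$ to be constant, but for totally definite $q$ its proof uses a root of $p$. Indeed the statement fails for $x_1^2+x_2^2+x_3^2=1$ over $\mathbb Q$, with $t$ free. Theorem \ref{mainthm} excludes only the case of constant $p$ and totally definite $q$, and Proposition \ref{converse} shows that its hypotheses are necessary.

We write $\infty_F$ for the set of archimedean primes and $F_\infty=\prod_{v\in\infty_F}F_v$. For a finite prime $v$, let $\oo_v$ be the valuation ring of $F_v$ and $\pi_v$ a uniformizer. The Hilbert symbol is $(\ ,\ )_v$. The rings of adeles and finite adeles are $\A_F$ and $\Af$. For an $F$-variety $Z$, the set $Z(\A_F)^{\Br}$ consists of the adelic points $(P_v)$ with $\sum_v\inv_v\xi(P_v)=0$ for every $\xi\in\Br(Z)$. It contains $Z(F)$.

\begin{definition}
The variety $Z$ satisfies strong approximation with Brauer-Manin obstruction off $\infty_F$ if the image of $Z(\A_F)^{\Br}$ in $Z(\Af)$ lies in the closure of $Z(F)$.
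\end{definition}

Section \ref{orbits} concerns a single quadric $q(x)=a$. In \S\ref{main} we choose a suitable fiber of (\ref{model}) and prove the theorem and its converse.

\section{Orbits of the spin group}\label{orbits}

Let $V=F^n$ and $V_v=F_v^n$, with $q(x)=\langle x,x\rangle$. Let $\tau_u$ be the reflection in an anisotropic vector $u$. The spinor norm $\theta$ sends a product of reflections $\tau_u$ to the product of the $q(u)$, modulo squares. The group $G=Spin(V)$ acts on $V$, and the image of $G(F_v)$ in $SO(V_v)$ is the kernel of $\theta$. Besides the theorems of Witt, Hasse-Minkowski and Chebotarev, we use the following classical facts.

\begin{itemize}
\item[(A)] If $V_w$ is isotropic, then $G(F_w)G(F)$ is dense in $G(\A_F)$ \cite[Theorem 7.12]{PR}.
\item[(B)] For a compact open subgroup $K$ of $G(\Af)$, the set $K\backslash G(\Af)/G(F)$ is finite \cite[Theorem 5.1]{PR}.
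\item[(C)] For finite $v$, the rotations of a non-degenerate space of dimension at least $3$ over $F_v$ have all elements of $F_v^\times$ as spinor norms. An element of $F^\times$ lies in $\theta(SO(V))$ if it is positive at every real prime where $q$ is definite \cite[91:6, 101:8]{OM}.
\item[(D)] Let $\Sigma$ be a finite set of primes of even cardinality, at each of which $\delta\in F^\times$ is a non-square. Then some $\beta\in F^\times$ has $(\beta,\delta)_v=-1$ exactly for $v\in\Sigma$ \cite[71:19, 71:19a]{OM}.
\end{itemize}

Put $L_v=\oo_v^n$ for finite $v$. Call $v$ \emph{good} if it is non-dyadic and $q$ is unimodular on $L_v$. Almost all primes are good. At a good prime, Hensel's lemma gives $e_1,e_2\in L_v$ with
\begin{equation}\label{hyp} q(\lambda e_1+\mu e_2)=\lambda\mu \qquad (\lambda,\mu\in F_v). \end{equation}
In particular $q(L_v)=\oo_v$.

\begin{lem}\label{local}
Let $y,z\in V_v$ with $q(y)=q(z)=a\neq0$. Then $z=\sigma y$ for some $\sigma\in SO(V_v)$.

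i) If $n\geq4$ and $v$ is finite, then $z\in G(F_v)y$.

ii) If $n=3$ and $\delta=-a\det q$, then $\epsilon_v(z,y)=(\theta(\sigma),\delta)_v$ does not depend on $\sigma$. It equals $1$ if and only if $z\in G(F_v)y$.
\end{lem}

\begin{proof}
Witt's theorem gives an isometry taking $y$ to $z$, and a reflection in a vector of $y^\perp$ corrects its determinant. The possible $\sigma$ form a coset of $SO(y^\perp)$. Hence $z\in G(F_v)y$ if and only if $\theta(\sigma)\in\theta(SO(y^\perp))$, and i) follows from (C). If $n=3$, then $y^\perp$ is similar to the norm form $\lambda^2-\delta\mu^2$. So $\theta(SO(y^\perp))$ is the group of non-zero norms, which is the kernel of $(\ \cdot\ ,\delta)_v$.
\end{proof}

\begin{lem}\label{global}
Let $n=3$ and $y\in V$ with $q(y)=a\neq0$. For every prime $v$ let $z_v\in V_v$ satisfy $q(z_v)=a$, with $z_v=y$ for almost all $v$. If $\prod_v\epsilon_v(z_v,y)=1$, there is $y'\in V$ such that $z_v\in G(F_v)y'$ for all $v$.
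\end{lem}

\begin{proof}
By (D) there is $\beta\in F^\times$ with $(\beta,\delta)_v=\epsilon_v(z_v,y)$ for all $v$. At a real prime where $q$ is definite, all rotations have positive spinor norm and $\delta<0$, so $\beta>0$. By (C), $\beta=\theta(\gamma)$ for some $\gamma\in SO(V)$. Then $\epsilon_v(z_v,\gamma y)=\epsilon_v(z_v,y)(\beta,\delta)_v=1$ for all $v$, and we take $y'=\gamma y$.
\end{proof}

The next proposition passes from local orbits to a rational vector.

\begin{prop}\label{key}
Let $B=\prod_{v\notin\infty_F}B_v$, where $B_v\subset V_v$ is compact and open and $B_v=L_v$ for almost all $v$. Fix a prime $w$. Call $y\in V$ admissible if $q(y)\neq0$ and $G(F_v)y$ meets $B_v$ for every finite $v\neq w$.

i) If $w$ is archimedean and $V_w$ is isotropic, then $G(F)y$ meets $B$ for every admissible $y$.

ii) If $w$ is good and $B_w=L_w$, there is an integer $h=h(B,w)$ such that $G(F)y$ meets $B$ for every admissible $y$ with $\ord_w q(y)\geq h$.
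\end{prop}

\begin{proof}
Given an admissible $y$, choose $g_v\in G(F_v)$ with $g_vy\in B_v$ for each finite $v\neq w$. We may take $g_v=1$ for almost all $v$. In case i), the open set $\{g\in G(\Af): gy\in B\}$ is therefore non-empty, and it meets $G(F)$ by (A).

For ii), take a compact open subgroup $K=\prod K_v$ of $G(\Af)$ with $K_vB_v=B_v$ for all finite $v$. The double cosets $KgG(F)$ are open, so each has a representative in $G(F_w)$ by (A). By (B), there is a finite set $C\subset G(F_w)$ with
$$ G(\Af)=K\,C\,G(F). $$
Choose $m$ such that $c^{-1}\pi_w^mL_w\subseteq L_w$ for all $c\in C$, and put $h=2m+1$. This does not depend on $y$.

Suppose that $a=q(y)$ has $\ord_w a\geq h$. Take $e_1,e_2\in L_w$ as in (\ref{hyp}) and $\sigma\in SO(V_w)$ with $\sigma y=e_1+ae_2$. Represent $\theta(\sigma)$ by an element $\lambda$ of valuation $m$ or $m+1$. The rotation $\tau_{\lambda e_1-e_2}\tau_{e_1-e_2}$ has spinor norm $\lambda$ and sends $e_1,e_2$ to $\lambda e_1,\lambda^{-1}e_2$. Its product with $\sigma$ therefore lifts to some $g_w\in G(F_w)$, and
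$$ g_wy=\lambda e_1+a\lambda^{-1}e_2\in\pi_w^mL_w . $$
Write $g=(g_v)=kc\gamma$ with $k\in K$, $c\in C$ and $\gamma\in G(F)$. Then $\gamma y=c^{-1}k^{-1}gy$ lies in $B_v$ for every finite $v\neq w$, and in $c^{-1}\pi_w^mL_w\subseteq B_w$ at $w$.
\end{proof}

\section{Strong approximation with Brauer-Manin obstruction}\label{main}

Let $X$ be the affine variety (\ref{model}). Let $f:\Xt\to X$ be a proper birational morphism from a smooth geometrically integral variety, which is an isomorphism over the smooth locus of $X$. The open set $U\subset X$ where $p(t)\neq0$ is smooth, and we identify it with $f^{-1}(U)$. We often use that the $F_v$-points of a dense Zariski open subset of a smooth variety are dense in all its $F_v$-points.

We need two standard facts about Brauer groups (see \cite{CTS}). First, $\Br(\Xt)$ is the subgroup of $\Br(F(\Xt))$ of classes with trivial residue along every prime divisor. Second, the evaluation of a class in $\Br(\Xt)$ is locally constant on each $\Xt(F_v)$, and for almost all $v$ it vanishes on the $\oo_v$-points of a given model.

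\begin{definition}
We call $X$ exceptional if $n=3$, $p=c\,r^2$ with $c\in F^\times$ and $r\in F[t]$, and $d=-c\det q$ is a square in $F(\rho)$ for every root $\rho\in\overline F$ of $p$.
\end{definition}

In particular, $X$ is exceptional if $n=3$ and $p$ is constant. Suppose that $X$ is exceptional and $\Xt(\A_F)\neq\emptyset$. Then every $U(F_v)$ is non-empty, so $q$ represents $c$ over every $F_v$, and hence over $F$. In this situation we always use coordinates in which
$$ q=c\,x_1^2+b\,(x_2^2-d\,x_3^2) \qquad (b\in F^\times), $$
and we put $\phi(x,t)=2r(t)(r(t)+x_1)$.

\begin{lem}\label{brauer}
In this situation, the quaternion algebra $\xi=(\phi,d)$ belongs to $\Br(\Xt)$. If $(z,t)\in X(F_v)$ with $\phi(z,t)\neq0$ and $y=(r(t),0,0)$, then $\epsilon_v(z,y)=(\phi(z,t),d)_v$.
\end{lem}

\begin{proof}
The residue of $\xi$ along a prime divisor $D$ is the square class of $d^{\,\ord_D\phi}$ in $F(D)$. As $\phi$ is regular on $\Xt$, it suffices to show that $d$ is a square in $F(D)$ when $\phi$ vanishes on $D$. If $r(t)$ vanishes on $D$, then $F(D)$ contains a root of $p$, and we are done. Otherwise $D$ meets $U$ and $x_1=-r(t)$ on $D$, so $x_2^2=dx_3^2$ in $F(D)$. Here $x_3\neq0$, since the surface $D\cap U$ is not contained in the curve $x=(-r(t),0,0)$. So $d$ is again a square.

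For the second assertion, note that $q(y)=c\,r(t)^2$ and $q(z+y)=c\,\phi(z,t)$. The rotation $\tau_{z+y}\tau_y$ takes $y$ to $z$ and has spinor norm $\phi(z,t)$. Finally, $-q(y)\det q$ equals $d$ modulo squares.
\end{proof}

\begin{lem}\label{prime}
Suppose that $p$ is not constant. There are infinitely many finite primes $w$ with the following property. For every integer $h$, there is a non-empty open set of $t\in\oo_w$ on which

1) $p(t)\neq0$ and $\ord_wp(t)\geq h$;

2) if $n=3$ and $X$ is not exceptional, $-p(t)\det q$ is a non-square in $F_w$.
\end{lem}

\begin{proof}
Both conditions are open, so one value of $t$ suffices. Let $\rho$ be a root of $p$. Infinitely many primes of $F(\rho)$ have degree one over $F$, and almost all of them give an embedding $F(\rho)\subset F_w$ with $\rho\in\oo_w$. Then $t=\rho+\pi_w^j$ satisfies 1) for large $j$.

In the situation of 2), take for $\rho$ a root of odd multiplicity if there is one. Then $\ord_w(p(t)\det q)$ is odd for infinitely many $j$. If there is none, then $p=cr^2$, and we can choose $\rho$ so that $d=-c\det q$ is a non-square in $F(\rho)$. By Chebotarev's theorem, infinitely many of the above primes are inert in $F(\rho,\sqrt d)$. At these, $-p(t)\det q=d\,r(t)^2$ is a non-square.
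\end{proof}

We can now prove Xu's theorem.

\begin{thm}\label{mainthm}
Suppose that $\Xt(F_\infty)$ is not compact. If $p$ is constant, suppose also that $q$ is isotropic at some archimedean prime. Then $\Xt$ satisfies strong approximation with Brauer-Manin obstruction off $\infty_F$.
\end{thm}

\begin{proof}
Let $(P_v)\in\Xt(\A_F)^{\Br}$, and let $\prod_vW_v$ be a basic open neighborhood of it. We must find a rational point lying in $W_v$ for all finite $v$. If $X$ is exceptional, we shrink finitely many $W_v$ so that $\xi$ is constant on every $W_v$.

\medskip
\emph{Step 1. The local conditions.} We choose non-empty open sets $B_v\subset V_v$ and $I_v\subset F_v$, with $B_v$ compact for finite $v$, such that
\begin{equation}\label{box}
U(F_v)\cap(B_v\times I_v)\subseteq W_v \qquad\text{and}\qquad p(I_v)\subseteq q(B_v).
\end{equation}
Since $f$ is proper, for almost all $v$ the set $W_v$ consists of the points whose image in $X$ has integral coordinates. So there is a finite set $T$, containing $\infty_F$ and all primes that are not good, outside which we can take $B_v=L_v$ and $I_v=\oo_v$. For $v\in T$, pick $(u_v,t_v)\in U(F_v)\cap W_v$. As $u_v\neq0$, the map $q$ is open near $u_v$. So we can take a small neighborhood $B_v$ of $u_v$, and then a small neighborhood $I_v$ of $t_v$ on which $p$ has no zero. Put $B=\prod_{v\notin\infty_F}B_v$.

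If $p$ is constant, let $w$ be an archimedean prime where $q$ is isotropic. Otherwise take $w\notin T$ as in Lemma \ref{prime}, take $h=h(B,w)$ from Proposition \ref{key}, and shrink $I_w$ so that 1) and 2) hold on it.

\medskip
\emph{Step 2. The fiber.} Since $f$ is proper, $X(F_{v_0})$ is non-compact for some $v_0\in\infty_F$. We claim that there is $t_0\in F$ lying in $I=\prod_{v\neq v_0}I_v$ with $p(t_0)\in q(V_{v_0})$.

The field $F$ is dense in the adeles away from $v_0$, so there is $t_1\in F\cap I$. If $V_{v_0}$ is isotropic, take $t_0=t_1$. Otherwise $v_0$ is real and $q$ is definite there. Then $J=\{t\in\mathbb R:p(t)\in q(V_{v_0})\}$ is unbounded. Being defined by the sign of $p$, it contains a half-line. Take a compact neighborhood $N=-N$ of $0$ with $t_1+N\subseteq I$. The symmetric set $F\cap N$ is infinite, hence unbounded at $v_0$, because $F$ is discrete in $\A_F$. So $t_1+(F\cap N)$ meets $J$, which proves the claim.

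Put $a=p(t_0)$. It is non-zero by the choice of $I_v$ at the dyadic primes. By (\ref{box}) and the claim, the quadric $Y:q(x)=a$ has points over every $F_v$, so it has a rational point $y$. Choose $z_v\in Y(F_v)$ for all $v$, such that $z_v\in B_v$ for $v\neq v_0$ and $z_v=y$ for almost all $v$.

\medskip
\emph{Step 3. The orbit.} We show that $Y(F)$ contains a vector which is admissible in the sense of Proposition \ref{key}. If $n\geq4$, then $y$ is admissible by Lemma \ref{local}. If $n=3$, it suffices by Lemma \ref{global} to arrange that $\prod_v\epsilon_v(z_v,y)=1$, keeping $z_v\in B_v$ for finite $v\neq w$.

If $X$ is not exceptional, then $-a\det q$ is a non-square in $F_w$. By (C), a suitable rotation of $z_w$ changes the sign of $\epsilon_w(z_w,y)$. So the product can be made equal to $1$.

If $X$ is exceptional, take $y=(r(t_0),0,0)$. The plane section $\phi(x,t_0)=0$ of $Y$ misses $y$, so we can choose the $z_v$ outside it. At $v_0$, pick $(u,t')\in W_{v_0}$ with $\phi(u,t')\neq0$ and take $z_{v_0}=r(t_0)r(t')^{-1}u$. Then $\phi(z_{v_0},t_0)/\phi(u,t')$ is a square. Since $(z_v,t_0)\in W_v$ for $v\neq v_0$, we get $\xi(z_v,t_0)=\xi(P_v)$ for all $v$. Lemma \ref{brauer} and the Brauer-Manin condition now give
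$$ \prod_v\epsilon_v(z_v,y)=\prod_v(\phi(z_v,t_0),d)_v=1. $$

\medskip
In every case Proposition \ref{key} applies to the admissible vector and yields $x\in Y(F)\cap B$. By (\ref{box}), the rational point $(x,t_0)$ lies in $W_v$ for all finite $v$.
\end{proof}

\begin{prop}\label{converse}
Suppose that $\Xt(\A_F)\neq\emptyset$. If the hypotheses of Theorem \ref{mainthm} fail, so does its conclusion.
\end{prop}

\begin{proof}
The form $q$ is isotropic at almost all primes. Weak approximation for $t$ at the remaining primes and the Hasse-Minkowski theorem give a point $(y,t_0)\in U(F)$. Whichever hypothesis fails, $x$ is bounded on $\Xt(F_\infty)$. So $x$ takes only finitely many values on the rational points of the open subset $W\subset\Xt(\Af)$ defined by $x\in y+\prod L_v$.

At a good prime $w$, choose an isotropic $e\in V_w$ with $2\langle e,y\rangle=1$, and a vector $u\in e^\perp$ not proportional to $e$. Then
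$$ y(s)=y+su+\bigl(q(y)-q(y+su)\bigr)e $$
defines an injective morphism from the affine line over $F_w$ to the fiber over $t_0$. Every Brauer class on this line is constant (see \cite{CTS}). So replacing the $w$-component of $(y,t_0)$ by $(y(s),t_0)$ gives a point of $\Xt(\A_F)^{\Br}$. For small $s$ these points project into $W$, and $x$ takes infinitely many values on them. They cannot all be limits of rational points.
\end{proof}

\begin{rem}
The proof of Theorem \ref{mainthm} uses the Brauer-Manin condition only for $\xi$. Under its hypotheses, $\Xt(F)$ is therefore dense in $\Xt(\Af)$ unless $X$ is exceptional and $d$ is a non-square in $F$. This covers $n\geq4$. It also covers $n=3$ when $p$ has a root in almost every $F_v$: if $X$ is then exceptional, $d$ is a square almost everywhere, hence in $F$. These are the cases of Theorems 1--3 of \cite{Wat}, as explained in \cite[Remark 3.6]{Xu}.
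\end{rem}

\end{document}
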